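# Vertex operator algebras beyond CFT type: semilocality, canonical conformal vectors, and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every vertex operator algebra is semilocal, answering a question of Dong and Mason. We then prove that a simple vertex operator algebra which is self-dual or $C_2$-cofinite has an essentially unique conformal vector of strong CFT type, possibly with half-integral weights. Thus negative weights, a degenerate vacuum and the failure of self-duality all come from a shift of the conformal vector. This settles a second question of Dong and Mason for these algebras. As a consequence, the module category of every simple $C_2$-cofinite vertex operator algebra is rigid, with nondegenerate braiding.

## 1. Introduction

A vertex operator algebra (VOA) $(V,\omega)$ is over $\mathbb C$ and is $\mathbb Z$-graded, $V=\bigoplus_{k\ge -N}V_k$, with $\dim V_k<\infty$. Negative weights and $\dim V_0>1$ are allowed. We write $Y(a,z)=\sum a_{(n)}z^{-n-1}$ and $\partial=L(-1)$.

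A VOA is *local* if it has a unique maximal ideal, and *semilocal* if it is a direct sum of local VOAs. It is *of CFT type* if $V_0=\mathbb C\mathbf 1$ and it has no negative weights.

A *conformal vector* is a Virasoro vector $\nu$ with $\nu_{(0)}=\partial$ and $\nu_{(1)}$ diagonalizable. We say that $\nu$ is *of strong CFT type* if the following hold:

- $\nu_{(1)}$ has eigenvalues in $\frac12\mathbb Z_{\ge0}$ and finite-dimensional eigenspaces;
- $\ker\nu_{(1)}=\mathbb C\mathbf 1$;
- $\nu_{(2)}$ kills the weight one space.

Note that half-integral weights are allowed here.

### Previous work

Most of the theory of VOAs assumes CFT type, self-duality, or both. In 2004 Dong and Mason began a structure theory without these hypotheses and asked two questions.

1. Is every VOA semilocal [DM1]?
2. Is every simple rational VOA a shift $\omega^\circ\mapsto\omega^\circ+\partial h$ of one of CFT type [DM2]?

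They proved semilocality when $V_k=0$ for $k<-1$, and when the Jacobson radical is solvable [DM1]. Mason and Yamskulna [MY] obtained structural results for self-dual $\mathbb N$-graded VOAs, the strongest under the assumption that $V$ is a shift.

Recently Wang and Yang [WY] showed that modular invariance implies rationality for simple $C_2$-cofinite VOAs, establishing rigidity in that setting along the way. Building on their work, Sun and Yang [SY, Proposition 3.2 and Theorem 3.9] showed that a simple regular VOA *already of CFT type* can be shifted to strong CFT type.

Huang [H1] proved rigidity of the module category for strongly rational VOAs. McRae [Mc] recently removed rationality, keeping the hypotheses that $V$ is simple, $C_2$-cofinite, $\mathbb N$-graded and self-dual. Riesen [R], extending Miyamoto [Mi], proved that finite orbifolds of simple $C_2$-cofinite VOAs of CFT type are $C_2$-cofinite.

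### Results

**Theorem A.** *Every vertex operator algebra is semilocal.*

**Theorem B.** *Let $(V,\omega)$ be a simple VOA which is self-dual or $C_2$-cofinite. Then $V_2$ contains a conformal vector $\omega^\circ$ of strong CFT type. It is unique up to vertex algebra automorphisms preserving every $V_k$. If $V=\bigoplus_d V^d$ is its grading, then*
$$\omega=\omega^\circ+\partial h+\partial^2\eta,\qquad h\in V_1\cap V^1,\quad \eta\in V_0 .$$
*The vector $h$ is primary for $\omega^\circ$, satisfies $h_{(n)}h\in\delta_{n,1}\mathbb C\mathbf 1$ for $n\ge0$, and $L(0)=L^\circ(0)-h_{(0)}$.*

The term $\partial^2\eta$ changes neither $L(-1)$ nor $L(0)$ on any module. So, as a graded vertex algebra, $V$ is exactly a shift of $(V,\omega^\circ)$.

**Theorem C.** *Let $V$ be any simple $C_2$-cofinite VOA.*

1. *The subalgebra $A=\bigoplus_{d\in\mathbb Z}V^d$, with conformal vector $\omega^\circ$, is a simple, self-dual, $C_2$-cofinite VOA of CFT type.*
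2. *The category $\operatorname{Rep}V$ of grading-restricted generalized $V$-modules, with the fusion product, is a finite braided tensor category. In particular it is rigid. Its braiding is nondegenerate.*
3. *$V^G$ is $C_2$-cofinite for every finite group $G$ of automorphisms of $V$.*

Parts 2 and 3 use the theorems of McRae and Riesen, and remove their hypotheses on grading and self-duality.

Section 8 shows that Theorem B is sharp. It fails for general simple VOAs, and neither $\eta$ nor the half-integral weights can be avoided. So Question 2 needs these two corrections, and with them the answer is yes for all $C_2$-cofinite and all self-dual algebras. We do not treat rational VOAs that are neither self-dual nor $C_2$-cofinite; conjecturally there are none.

Theorem A follows quickly from Li's filtration [Li2]. Its proof yields a canonical functional $\varepsilon$, which replaces the vacuum coefficient when $V$ is not of CFT type. We then choose a conformal vector for which $\varepsilon$ is Möbius invariant, and show that this forces positivity of the weights. The linear equation (4.2) for the shift, and the use of a Ward identity to control its spectrum, have counterparts in [WY, SY]. There the equation is solved by modular invariance. Our solution uses neither modular invariance nor semisimplicity.

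## 2. Preliminaries

We use the standard formulas [LL]
$$[u_{(m)},Y(a,z)]=\sum_{j\ge0}\binom mj z^{m-j}\,Y(u_{(j)}a,z),\tag{2.1}$$
$$a_{(n)}b=\sum_{j\ge0}(-1)^{n+j+1}\frac{\partial^j}{j!}\,(b_{(n+j)}a),\tag{2.2}$$
and $(\partial a)_{(n)}=-na_{(n-1)}$.

Put $C_n(V)=\operatorname{span}\{a_{(-n)}b\}$. Let $F^p$ be the span of the vectors
$$a^1_{(-1-n_1)}\cdots a^r_{(-1-n_r)}b,\qquad n_i\ge0,\quad \textstyle\sum n_i\ge p.$$
The following facts are proved in [Li2].

* **(L1)** $F^0=V$, $F^1=C_2(V)$ and $\partial F^p\subset F^{p+1}$. The product $a_{(-1)}b$ makes $\operatorname{gr}V=\bigoplus F^p/F^{p+1}$ a commutative associative graded algebra with derivation $\partial$. As a differential algebra it is generated by $R=V/C_2(V)$, which is a Poisson algebra with bracket $a_{(0)}b$.
* **(L2)** For each $k$, $F^p\cap V_k=0$ for $p\gg0$.
* **(L3)** If $V$ is $C_2$-cofinite, then $\dim V/C_n(V)<\infty$ for all $n\ge2$.

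We also use that a derivation of a commutative $\mathbb C$-algebra preserves the nilradical.

By [DM1, §2], every VOA is a finite direct sum of indecomposable ones. In an indecomposable VOA the only $e$ with $\partial e=0$ and $e_{(-1)}e=e$ are $0$ and $\mathbf 1$. In a simple VOA, $\ker\partial=\mathbb C\mathbf 1$.

## 3. Semilocality and the functional $\varepsilon$

The algebra $R=\bigoplus R_k$ is graded by weight. Its elements of negative weight are nilpotent, because weights are bounded below.

**Lemma 3.1.** *Every idempotent $\bar e\in R_0$ lifts to some $e\in V_0$ with $e_{(-1)}e=e$ and $\partial e=0$.*

*Proof.* Note that $(2\bar e-1)^2=1$. Let $e\in V_0$ be a lift, and suppose $r=e_{(-1)}e-e\in F^p$ with $p\ge1$. Put $u=r-2e_{(-1)}r\in F^p\cap V_0$. The corresponding error for $e+u$ is
$$r+e_{(-1)}u+u_{(-1)}e-u+u_{(-1)}u.$$
Its class in $F^p/F^{p+1}$ is $\bar r-(2\bar e-1)^2\bar r=0$. By (L2), finitely many such steps give a lift with $e_{(-1)}e=e$.

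Now $\partial e=(\partial e)_{(-1)}e+e_{(-1)}\partial e$. If $\partial e\in F^p$, this says that the unit $2\bar e-1$ kills its class in $F^p/F^{p+1}$. Hence $\partial e\in F^{p+1}$. By (L2), $\partial e=0$. ∎

Let $V\neq0$ be indecomposable. By (L2), $\operatorname{gr}V\ne0$, so its unit is nonzero and $R_0\ne0$. By Lemma 3.1 the finite-dimensional commutative algebra $R_0$ has no nontrivial idempotents, so it is local. Define
$$\varepsilon:V\to R\to R_0\to\mathbb C$$
using the weight zero projection and the residue map of $R_0$. This functional is invariant under automorphisms of $V$.

**Proposition 3.2.** *For $a,b\in V$,*
$$\varepsilon(a_{(-1)}b)=\varepsilon(a)\varepsilon(b),\qquad \varepsilon(a_{(n)}b)=0\quad\text{if } n\le-2\text{ or }n=0.\tag{3.1}$$
*Every proper ideal of $V$ lies in $\ker\varepsilon$.*

*Proof.* For $k\ne0$, the subspace $R_kR_{-k}$ consists of nilpotent elements. So $\varepsilon$ is an algebra homomorphism on $R$, which proves (3.1) for $n<0$.

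For $n=0$, take $a,b$ homogeneous with weights summing to $1$. By antisymmetry of the bracket on $R$, we may assume $\operatorname{wt}b\le0$. Then $\bar b$ is a scalar plus a nilpotent. So $\{\bar a,\bar b\}$ is nilpotent, and $\varepsilon$ kills it.

Ideals are graded. So an ideal not contained in $\ker\varepsilon$ contains some $u\in V_0$ whose class in $R_0$ is a unit. Multiplication by $\bar u$ is injective on $\operatorname{gr}V$. By (L2), $u_{(-1)}$ is injective on $V_0$, hence bijective. So the ideal contains $\mathbf 1$. ∎

**Proof of Theorem A.** In an indecomposable VOA, the sum of all proper ideals lies in $\ker\varepsilon$. It is therefore the unique maximal ideal. Apply this to each indecomposable summand. ∎

## 4. Constructing the canonical conformal vector

From now on $V$ is simple. By (3.1), $\varepsilon\circ\partial=0$. So (2.2) gives $\varepsilon(a_{(n)}b)=(-1)^{n+1}\varepsilon(b_{(n)}a)$.

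The series $\varepsilon(Y(a,z)b)$ is a polynomial in $z^{-1}$. Let $B(a,b)$ be its value at $z=1$. If $m\ge0$ and $\varepsilon\circ u_{(m)}=0$, then (2.1) gives
$$B\Big(\sum_j\binom mj u_{(j)}a,\ b\Big)=-B(a,u_{(m)}b).\tag{4.1}$$

**Lemma 4.1.** *If $B(a,V)=0$, then $a=0$.*

*Proof.* We have $\varepsilon(Y(a,z)\partial b)=-\frac d{dz}\varepsilon(Y(a,z)b)$. So all derivatives of $\varepsilon(Y(a,z)b)$ vanish at $z=1$. Hence $\varepsilon(b_{(n)}a)=0$ for all $b$ and $n$. The span of the vectors $b_{(n)}a$ is the ideal generated by $a$ [LL, Proposition 4.5.6]. It lies in $\ker\varepsilon$, so it is zero. ∎

**Lemma 4.2.** *Let $\nu$ be a conformal vector, and let $v$ have $\nu$-weight $d\ne0,1$. If $v_{(0)}=0$, then $v\in\partial V$.*

*Proof.* By (2.2), $0=v_{(0)}\nu\in(d-1)\partial v+\partial^2V$. So $(d-1)v\in\partial V+\mathbb C\mathbf 1$. Take the component of weight $d$. ∎

Consider the following linear equation for $x\in V_1$:
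$$2\,\varepsilon(x_{(1)}y)=\varepsilon(L(1)y)\qquad\text{for all }y\in V_1.\tag{4.2}$$

**Proposition 4.3.** *If (4.2) has a solution, then all conclusions of Theorem B hold for $V$.*

*Proof.* **Step 1: a second grading.** Put $\nu'=\omega+\partial x$. Then
$$\nu'_{(0)}=\partial,\qquad D:=\nu'_{(1)}=L(0)-x_{(0)},\qquad \nu'_{(2)}=L(1)-2x_{(1)}.$$
By (3.1) and (4.2), $\varepsilon$ vanishes on the images of all three operators.

The derivation $x_{(0)}$ preserves each finite-dimensional space $V_k$. Write $D=S+E$ for the Jordan decomposition, with $S$ semisimple. Then $E$ is a derivation of all the products. The eigenspaces $V^d$ of $S$, for $d\in\mathbb C$, satisfy $V^d_{\ (n)}V^e\subset V^{d+e-n-1}$. Put $V^d_k=V^d\cap V_k$.

Since $D$ is invertible on $V^d$ for $d\neq0$, the functional $\varepsilon$ is supported on $V^0_0$. Hence $\varepsilon\circ S=\varepsilon\circ E=0$.

Let $\nu\in V^2_2$ be the component of $\nu'$ in $V^2$, and put $K=\nu_{(2)}$. Comparing degrees for $S$ gives
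$$\nu_{(0)}=\partial,\qquad\nu_{(1)}=D,\qquad\varepsilon\circ K=0,\qquad KV^d_k\subset V^{d-1}_{k-1}.$$

**Step 2: a form for which $D$ is self-adjoint.** Apply (4.1) to $u=\nu$ with $m=2$ and $m=1$, and subtract:
$$B((D+K)a,b)=B(a,(D-K)b).\tag{4.3}$$

Define operators $U_j:V^d_k\to V^{d-j}_{k-j}$ by $U_0=1$ and $[D,U_j]=-KU_{j-1}$. They exist and are unique, because $\operatorname{ad}D$ has the single eigenvalue $-j$ on $\operatorname{Hom}(V^d_k,V^{d-j}_{k-j})$.

The original grading is bounded below, so $U_\pm=\sum_j(\pm1)^jU_j$ are well-defined bijections of $V$. They satisfy $(D\pm K)U_\pm=U_\pm D$. Put
$$(a,b)=B(U_+a,U_-b).$$
By (4.3), $(Da,b)=(a,Db)$. So the spaces $V^d$ are mutually orthogonal, and $S$ and $E$ are self-adjoint. By Lemma 4.1, every nonzero $a\in V^d$ satisfies $(a,V^d)\ne0$.

**Step 3: positivity.** Let $a'\in V^d_k$ and $b'\in V^e_l$. By (3.1) and the support of $\varepsilon$,
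$$B(a',b')\ne0\ \Longrightarrow\ d+e=k+l\in\{0,2,3,4,\dots\}.\tag{4.4}$$

Given $0\ne a\in V^d_k$, choose $l$ and $b\in V^d_l$ with $(a,b)\ne0$. Then $B(U_ia,U_jb)\ne0$ for some $i,j\geq0$. By (4.4),
$$2d-i-j=k+l-i-j\ge0 .$$
Thus $d\in\frac12\mathbb Z_{\ge0}$. Also $k=2d-l\le2d+N$, so $V^d$ is finite-dimensional.

On $V^0$ and $V^{1/2}$ the operators $U_\pm$ are now the identity. On $V^0$ we get $(a,b)=\varepsilon(a)\varepsilon(b)$, so $V^0=\mathbb C\mathbf 1$. On $V^{1/2}$ the form vanishes by (4.4), so $V^{1/2}=0$.

Next, $KV^1\subset\mathbb C\mathbf 1\cap\ker\varepsilon=0$. Hence $(a,b)=\varepsilon(a_{(1)}b)$ on $V^1$, and
$$y\in V^1,\quad\varepsilon(y_{(1)}V^1)=0\quad\Longrightarrow\quad y=0.\tag{4.5}$$

**Step 4: $D$ is semisimple.** Let $u=E\nu\in V^2$. Then $u_{(1)}=[E,D]=0$ and $u_{(2)}=[E,K]$, so $\varepsilon\circ u_{(2)}=0$. By (2.2) and Step 3,
$$Du=\nu_{(1)}u=-\partial y,\qquad y=u_{(2)}\nu\in V^1.$$
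Since $Du=2u+Eu$, we get
$$2y_{(1)}=(Du)_{(2)}=2u_{(2)}+[E,u_{(2)}].$$
Hence $\varepsilon\circ y_{(1)}=0$, and $y=0$ by (4.5). So $Du=0$, and therefore $u=0$.

It follows that $E$ commutes with $K$, so $[D,K]=-K$ and $U_\pm=e^{\pm K}$. Since $E$ is a derivation with $\varepsilon\circ E=0$, it is skew-adjoint for $B$. It commutes with $U_\pm$, so it is skew-adjoint for $(\ ,\ )$. It is also self-adjoint, so $E=0$.

We now have $\nu_{(0)}\nu=\partial\nu$, $\nu_{(1)}\nu=2\nu$, $\nu_{(3)}\nu\in\mathbb C\mathbf 1$, and $\nu_{(n)}\nu=0$ for $n>3$. Formula (2.2) then gives $\nu_{(2)}\nu=0$. So $\omega^\circ:=\nu$ is a conformal vector of strong CFT type, with $L^\circ(0)=D$.

**Step 5: the shift.** By Lemma 4.2 for $\omega$, we have $\omega-\omega^\circ=\partial y$ with $y\in V_1$. Write $y=\sum_{d\ge1}y^d$ with $y^d\in V^d_1$.

The operator $y_{(0)}=D-L(0)$ preserves each $V^e$, so $y^d_{(0)}=0$ for $d>1$. By Lemma 4.2 for $\omega^\circ$, these $y^d$ lie in $\partial V$. Thus $y=h+\partial\eta$ with $h=y^1$ and $\eta\in V_0$.

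We have $h_{(0)}=D-L(0)$, so $h_{(0)}h=0$. The other properties of $h$ follow from Step 3.

**Step 6: uniqueness.** Let $\tilde\omega\in V_2$ be a conformal vector of strong CFT type. As in Step 5, $\tilde\omega=\omega^\circ+\partial y$ with $y=\sum_{d\ge1} y^d\in V_1$.

Then $\varepsilon\circ\tilde\omega_{(1)}=0$, so $\varepsilon$ is the vacuum coefficient for the grading of $\tilde\omega$. Hence $\varepsilon\circ\tilde\omega_{(2)}=0$. This gives $\varepsilon\circ y_{(1)}=0$, and $y^1=0$ by (4.5).

If $y\neq0$, let $d>1$ be least with $y^d\ne0$. The component in $V^{d+1}$ of $\tilde\omega_{(1)}\tilde\omega=2\tilde\omega$ reads
$$y^d_{(0)}\omega^\circ=(d-1)\,\partial y^d.$$
The automorphism $\exp\big(-y^d_{(0)}/(d-1)\big)$ preserves every $V_k$. It sends $\tilde\omega$ into $\omega^\circ+\bigoplus_{e>d+1}V^e_2$. Since $V_2$ is finite-dimensional, finitely many repetitions reach $\omega^\circ$. ∎

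## 5. Solving the linear equation

The form $\varepsilon(x_{(1)}y)$ on $V_1$ is symmetric. Its radical is
$$\mathfrak n=\{x\in V_1:\varepsilon\circ x_{(1)}=0\}.$$
Put $\chi(x)=\varepsilon(L(1)x)$. Equation (4.2) is solvable if and only if $\chi(\mathfrak n)=0$. So Theorem B follows from Propositions 4.3, 5.2 and 5.4.

**Lemma 5.1.** *If $x\in\mathfrak n$, then $x_{(0)}$ is nilpotent on each $V_k$.*

*Proof.* On $V_{\le k}$ the operator $x_{(0)}+x_{(1)}$ is block triangular and has the same eigenvalues as $x_{(0)}$. Let $a$ be an eigenvector of it, with eigenvalue $\mu$. By (4.1),
$$\mu^nB(a,b)=(-1)^nB(a,x_{(1)}^nb).$$
The right side vanishes for $n\gg0$. By Lemma 4.1, $\mu=0$. ∎

**Proposition 5.2.** *If $V$ is self-dual, then $\chi(\mathfrak n)=0$.*

*Proof.* Regard $\varepsilon$ as a vector in the contragredient module $V'$. For $x\in V_1$, the contragredient action [FHL] and (3.1) give
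$$x_{(0)}\cdot\varepsilon=-\sum_{j\ge0}\frac1{j!}\,\varepsilon\circ(L(1)^jx)_{(-j)}=-\chi(x)\,\varepsilon .$$
If $V'\cong V$ and $x\in\mathfrak n$, this eigenvalue is zero by Lemma 5.1. ∎

For the $C_2$-cofinite case we need a computation that holds without any finiteness hypothesis.

**Lemma 5.3.** *If $x\in\mathfrak n$, then $\varepsilon\big(x_{(2)}^nL(-2)^n\mathbf 1\big)=n!\,(-\chi(x))^n$ for all $n\geq0$.*

*Proof.* Put
$$\mathfrak m=V_{\le0}\cap\ker\varepsilon,\qquad P=\mathbb C[\partial]\mathfrak m,\qquad \mathcal L=\mathbb C\mathbf 1+\mathbb C[\partial]\omega+\mathbb C[\partial]x+P.$$
We have the following inclusions.

- The nonnegative modes of $\omega$, of $x$ and of elements of $\mathfrak m$ map $\mathfrak m$ into $P$. This follows from weights and from $\varepsilon\circ x_{(0)}=0$.
- $x_{(j)}x\in\mathfrak m$ for $j\ge1$, since $x\in\mathfrak n$. By (2.2), $x_{(0)}x\in P$.
- $L(1)x\in\chi(x)\mathbf 1+\mathfrak m$, and $L(j)x\in\mathfrak m$ for $j\ge2$.

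Using (2.2) and the rules for $\partial$, we obtain $\mathcal L_{(j)}\mathcal L\subset\mathcal L$ and $\mathcal L_{(j)}P\subset P$ for $j\ge0$. So the modes of $\mathcal L$ span a Lie algebra $\mathfrak L$, and the modes of $P$ span an ideal of $\mathfrak L$.

Let $Z$ and $I\subset Z$ be the $\mathfrak L$-submodules of $V$ generated by $\mathbf 1$ and by $P$. The modes of $P$ send $\mathbf 1$ into $P$, so they act as zero on $Z/I$.

By the Poincaré–Birkhoff–Witt theorem, $I$ is spanned by products of negative modes applied to $P$. Since $P\subset\ker\varepsilon$, formula (3.1) gives $I\subset\ker\varepsilon$.

On $Z/I$, formula (2.1) gives
$$[x_{(2)},L(-2)]=2x_{(0)}-\chi(x),\qquad[x_{(0)},L(-2)]=0.$$
Hence $x_{(2)}L(-2)^n\mathbf 1\equiv-n\chi(x)L(-2)^{n-1}\mathbf 1$ modulo $I$. Iterate and apply $\varepsilon$. ∎

**Proposition 5.4.** *If $V$ is $C_2$-cofinite, then $\chi(\mathfrak n)=0$.*

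*Proof.* Let $x\in\mathfrak n$ and put $\phi=\varepsilon\circ e^{x_{(2)}}$. This is well defined because $x_{(2)}$ lowers weights. By Lemma 5.3,
$$\phi(L(-2)^n\mathbf 1)=(-\chi(x))^n.$$
It therefore suffices to show that $\phi(V_k)=0$ for $k\gg0$.

Put $X=x_{(2)}+2zx_{(1)}+z^2x_{(0)}$. By Lemma 5.1, $X$ is nilpotent on each $V_{\le k}[z]$. So $e^Xa\in V[z]$ for all $a\in V$. By (2.1),
$$\phi(Y(a,z)v)=\varepsilon\big(Y(e^Xa,z)\,e^{x_{(2)}}v\big).$$
By (3.1), the powers of $z$ on the right are at most $\deg_z e^Xa$, whatever $v$ is. Thus for each $a$,
$$\phi\big((\partial^ja)_{(-1)}V\big)=0\qquad\text{for }j\gg0.\tag{5.1}$$

The graded algebra $R$ is finite-dimensional and $R_0$ is local. So $R$ is generated by the classes of finitely many homogeneous vectors $a^i$, each nilpotent in $R$. By (L1), $\operatorname{gr}V$ is generated by the elements $\partial^j\bar a^i$, and these are nilpotent too.

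Choose $r$ such that (5.1) holds for all $a^i$ and all $j>r$. The quotient of $\operatorname{gr}V$ by the ideal generated by the $\partial^j\bar a^i$ with $j>r$ has finitely many nilpotent generators. So it is finite-dimensional, and it vanishes in weight $k$ for $k\gg0$.

For such $k$, descending induction on the finite filtration $F^p\cap V_k$ gives
$$V_k\subset\sum_i\sum_{j>r}(\partial^ja^i)_{(-1)}V.$$
Hence $\phi(V_k)=0$. ∎

This completes the proof of Theorem B.

## 6. The subalgebra of integral weights

Let $V$ be simple and $C_2$-cofinite. In this section all weights refer to $\omega^\circ$. Write $V=A\oplus M$, where $A$ has integral weights and $M$ has weights in $\frac12+\mathbb Z$.

For $0\ne b\in A$, the vectors $v_{(n)}b$ with $v\in V$ span $V$. So those with $v\in A$ span $A$, and $A$ is simple. It is of CFT type with $L^\circ(1)V^1=0$, so it is self-dual by [Li1].

It remains to prove that $A$ is $C_2$-cofinite. The orbifold theorems of [Mi, R] are stated for integral gradings of CFT type, which $V$ need not have. We give a direct proof. As in [Mi], we first show that $M$ is $C_1$-cofinite over $A$.

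Assume $M\ne0$, and put
$$W=\operatorname{span}\{u_{(-2)}v:u\in A,\ v\in V\}.$$
This graded subspace contains $u_{(n)}V$ for $u\in A$ and $n\le-2$. By (2.1) it is stable under $u_{(-1)}$ for $u\in A$. Also $W\cap A=C_2(A)$.

**Lemma 6.1.** *For $c\in M$ and $v\in V$, we have $c_{(-n)}v\in W$ for $n\gg0$.*

*Proof.* Take $c$ and $v$ homogeneous. By Lemma 4.1 there are homogeneous $a,b\in M$ and $s\in\mathbb Z$ with $a_{(s)}b=\mathbf 1$. Let $\Delta$ be the sum of the weights of $a,b,c,v$. Choose $\ell\ge0$ such that all $n$-th products among these four vectors vanish for $n\ge\ell$.

Let $\psi$ be a functional supported on $V^d$ and vanishing on $W$. Let $f(z_1,z_2,z_3)$ be the rational function with expansion $\psi(Y(a,z_1)Y(b,z_2)Y(c,z_3)v)$. Then
$$g=(z_1z_2z_3)^\ell\prod_{i<j}(z_i-z_j)^\ell\cdot f$$
is a homogeneous polynomial of degree $6\ell+d-\Delta$.

By associativity, $f(z_2+t,z_2,z_3)=\sum_jt^{-j-1}f_j(z_2,z_3)$, where $f_j$ is the rational function with expansion $\psi(Y(a_{(j)}b,z_2)Y(c,z_3)v)$. Since $a_{(j)}b\in A$ and $\psi(W)=0$, this expansion has no positive powers of $z_2$. So $g(z_2+t,z_2,z_3)$ has degree at most $4\ell$ in $z_2$. Equivalently,
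$$(\partial_{z_1}+\partial_{z_2})^{4\ell+1}g=0.$$

By locality, the same holds for the other two pairs of variables. The three operators $\partial_{z_i}+\partial_{z_j}$ form a basis of the constant vector fields, so $\deg g\le12\ell$.

Hence $g=0$ when $d>6\ell+\Delta$. In that case $f_s=\psi(Y(c,z_3)v)=0$. Since $\psi$ was arbitrary, the lemma follows. ∎

Let $C_1(M)$ be the span of the vectors $u_{(-1)}m$ with $m\in M$ and $u\in A$ of positive weight. It contains $W\cap M$.

**Lemma 6.2.** *$M=C_1(M)+M^{\mathrm f}$ for some finite-dimensional graded subspace $M^{\mathrm f}$.*

*Proof.* Choose finitely many homogeneous vectors $a^i$ of positive weight whose classes generate $R$. By (L1), $\operatorname{gr}V$ is spanned by monomials in the $\partial^j\bar a^i$. A monomial of nonintegral weight with at least two factors is the product of a monomial of positive integral weight and a monomial of nonintegral weight.

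Since $F^p\cap V^d=0$ for $p>d$, descending induction on the filtration gives
$$M=C_1(M)+\sum_{a^i\in M}\mathbb C[\partial]a^i.$$
By Lemma 6.1 with $v=\mathbf 1$, we have $\partial^ja^i\in C_1(M)$ for $a^i\in M$ and $j\gg0$. ∎

**Proof of Theorem C(1).** Let $\pi:V\to V/W$ be the projection. By Lemma 6.1 there is $r\ge0$ such that, for all $c,v\in M^{\mathrm f}$, the series $\pi Y(c,z)v$ has no powers of $z$ above $z^r$.

We claim that the same bound holds for all $c,v\in M$. For homogeneous $u\in A$ of positive weight,
$$\pi Y(u_{(-1)}c,z)v=u_{(-1)}\pi Y(c,z)v+\sum_{j\ge0}z^{-j-1}\pi Y(c,z)u_{(j)}v,$$
$$\pi Y(c,z)u_{(-1)}v=u_{(-1)}\pi Y(c,z)v-\sum_{j\ge0}(-1)^jz^{-j-1}\pi Y(u_{(j)}c,z)v.$$
Every pair of vectors on the right has smaller total weight than the pair on the left. No coefficient involves a positive power of $z$. So the claim follows from Lemma 6.2 by induction on total weight.

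Thus $M_{(-r-2)}M\subset C_2(A)$, and hence $C_{r+2}(V)\cap A\subset C_2(A)$. By (L3), $A$ is $C_2$-cofinite. ∎

## 7. Rigidity and orbifolds

We use the following known results.

* **(F1)** [Bu, ABD, H2] A $C_2$-cofinite VOA of CFT type has finitely many simple weak modules. For a weak module $X$, being finitely generated, having finite length, and being a grading-restricted generalized module are equivalent. Such an $X$ satisfies $\dim X/C_2(X)<\infty$.
* **(F2)** [Mc, Theorem 1.3] If $A$ is a simple, $\mathbb N$-graded, self-dual, $C_2$-cofinite VOA, then $\operatorname{Rep}A$ is a modular tensor category, not necessarily semisimple.
* **(F3)** [HKL, CKL, CKM] A $\frac12\mathbb Z$-graded conformal vertex algebra extension $V\supset A$ lying in $\operatorname{Rep}A$ is a commutative algebra in that category. The $V$-modules lying in $\operatorname{Rep}A$, with their fusion product, form a braided monoidal category equivalent to the category of local modules over this algebra.
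* **(F4)** [Sh, §4] In a nondegenerate braided finite tensor category, every tensor subcategory $\mathcal E$ equals its double centralizer $\mathcal E''$.
* **(F5)** [R, Corollary 7.1] If $A$ is simple, $C_2$-cofinite and of CFT type, then $A^G$ is $C_2$-cofinite for every finite group $G$ of automorphisms.

**Lemma 7.1.** *A weak $V$-module $X$ is a grading-restricted generalized module for $\omega$ if and only if it is one for $\omega^\circ$.*

*Proof.* On every weak module, $L(0)=L^\circ(0)-h_{(0)}$. This is a mode of an element of $A$, and it commutes with $L^\circ(0)$. Write $X_{[\lambda]}$ for the generalized eigenspaces of $L(0)$.

Suppose $X$ is grading-restricted for $\omega$. For each of the finitely many types of simple $A$-subquotient of $X$, fix an eigenvalue $\lambda$ of $L(0)$ on it. Its multiplicity in any finite-length $A$-submodule is at most $\dim X_{[\lambda]}$. So the finitely generated $A$-submodules have bounded length. Hence $X$ has finite length over $A$, and (F1) applies.

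Conversely, suppose $X$ is grading-restricted for $\omega^\circ$. Then $X$ is bigraded by the generalized eigenvalues of $L^\circ(0)$ and $L(0)$. Define $F^pX$ as in §2, with $b\in X$. This filtration is bigraded, and it is finite on each generalized eigenspace of $L^\circ(0)$.

The $\operatorname{gr}V$-module $\operatorname{gr}X$ [Li2] is generated by $X/F^1X$, which is finite-dimensional by (F1). So there are finitely many $\lambda_i\in\mathbb C$ with $\dim X_{[\lambda]}\le\sum_i\dim V_{\lambda-\lambda_i}$ for all $\lambda$. This is the grading restriction for $\omega$. ∎

**Proof of Theorem C(2).** By Lemma 7.1, $\omega$ and $\omega^\circ$ have the same modules. They give the same operator $L(-1)$. They also give the same graded dual spaces, namely the bigraded duals. So intertwining operators and their matrix coefficients are the same for both. These determine the fusion product with its associativity and braiding, so we may work with $\omega^\circ$.

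If $M=0$, apply (F2). Suppose $M\neq0$. By Theorem C(1) and (F2), $\mathcal C=\operatorname{Rep}A$ is a nondegenerate braided finite tensor category. By (F3), $\operatorname{Rep}V$ is the category of local modules over the algebra $V=A\oplus M$ in $\mathcal C$.

Put $T=M\boxtimes M$. The multiplication $\mu:T\to A$ is nonzero, hence surjective. By associativity, $\mu\boxtimes1=1\boxtimes\mu$ as maps $T\boxtimes T\to T$. On $(\ker\mu)\boxtimes T$ the first map is zero, while the second has image $\ker\mu$. So $\mu$ is an isomorphism.

Thus $M$ is invertible, and commutativity of $V$ makes its self-braiding trivial. So $A$ and $M$ generate a subcategory $\mathcal E\simeq\operatorname{Rep}(\mathbb Z/2)$. The algebra $V$ is its regular algebra, which is separable.

For a $V$-module $X$ in $\mathcal C$, the action $M\boxtimes X\to X$ is an isomorphism. Hence $X$ is local exactly when it centralizes $M$. Therefore $\operatorname{Rep}V$ is the category of all $V$-modules in the finite tensor category $\mathcal E'$. In particular it is finite.

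By separability, each $X$ is a direct summand of the induced module $V\boxtimes X$. Induction is monoidal, so induced modules have duals. Direct summands of objects with duals have duals. Hence $\operatorname{Rep}V$ is rigid.

Finally, suppose $X$ has trivial double braiding with every object of $\operatorname{Rep}V$. For $Z\in\mathcal E'$, the isomorphism $X\boxtimes_V(V\boxtimes Z)\cong X\boxtimes Z$ identifies the double braidings in $\operatorname{Rep}V$ and in $\mathcal C$. So $X\in\mathcal E''=\mathcal E$ by (F4). A $V$-module in $\mathcal E$ is a direct sum of copies of $V$. This proves nondegeneracy. ∎

**Proof of Theorem C(3).** The group $G$ fixes $\omega$ and $\varepsilon$. Averaging gives a $G$-fixed solution of (4.2), and the construction in §4 then gives a $G$-fixed $\omega^\circ$. So $G$ acts on $(A,\omega^\circ)$, and $A^G$ is $C_2$-cofinite by (F5). Since $V^G$ is a grading-restricted $A^G$-module, it is $C_2$-cofinite by (F1). ∎

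## 8. Theorem B is sharp

By Lemma 4.2, any two conformal vectors in $V_2$ differ by $\partial y$ for some $y\in V_1$.

**The term $\partial^2\eta$ is needed.** Take the lattice algebra $V_{\mathbb Z\alpha}$ with $(\alpha,\alpha)=2$ and standard conformal vector $\omega_L$. Give it the conformal vector of Bershtein, Feigin and Litvinov [BFL],
$$\omega=\omega_L+\tfrac12\partial\alpha+\partial^2e^\alpha .$$
Then $\dim V_0=2$, and $V_1$ is spanned by $\alpha$ and $\partial e^\alpha$. If Theorem B held with $\eta=0$, we would have $h_{(0)}\omega=0$. But $h_{(0)}$ is a nonzero multiple of $\alpha_{(0)}$, and $\alpha_{(0)}\omega=2\partial^2e^\alpha\ne0$.

**Half-integral weights are needed.** Take the simple, rational, $C_2$-cofinite minimal W-algebra of $\mathfrak{sp}_4$ at level $\frac12$ [Ka]:
$$V=V_{\mathbb Z\alpha}\otimes L(-\tfrac{25}7,0)\ \oplus\ V_{\mathbb Z\alpha+\alpha/2}\otimes L(-\tfrac{25}7,\tfrac54).$$
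For its standard conformal vector $\omega^\circ$, we have $V^1=\mathfrak{sl}_2$ and $V^{3/2}=\mathbb C^2$. The vector $\omega=\omega^\circ+\frac12\partial\alpha$ makes $V$ a $\mathbb Z$-graded VOA.

Let $\tilde\omega=\omega^\circ+\partial y\in V_2$ be a conformal vector with integral weights. By triangularity, $\tilde\omega_{(1)}$ has the same eigenvalues and multiplicities as $L^\circ(0)-y^1_{(0)}$. So $y^1$ has eigenvalues $\pm t$ on $V^{3/2}$ with $t\in\frac12+\mathbb Z$. Then $V^1$ contributes the eigenvalue $1-2|t|\le0$, in addition to the vacuum. Hence $\tilde\omega$ is not of CFT type.

**Simplicity alone is not enough.** Let $\mathcal W=\bigoplus_{q\in\mathbb Z}\mathcal W^{(q)}$ be the even part of one pair of symplectic fermions, where $\mathcal W^{(q)}$ has fermion charge $2q$. Its weight one space is zero, and $\mathcal W^{(q)}$ has lowest weight $|q|(2|q|+1)$.

Let $\Pi$ be the half-lattice vertex algebra generated by Heisenberg vectors $\gamma,\delta$ and the vectors $e^{q\gamma}$, $q\in\mathbb Z$. Here $(\gamma,\gamma)=(\delta,\delta)=0$ and $(\gamma,\delta)=1$. For the conformal vector $\tau=\gamma_{(-1)}\delta+4\partial\delta$, the vector $e^{q\gamma}$ is primary of weight $-4q$.

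Let $\Lambda=\bigoplus_q\Lambda^{(q)}$ be the subalgebra generated by $\tau$, $\gamma$ and the $e^{q\gamma}$. The space $\Lambda^{(q)}$ is spanned by products of the modes $\tau_{(-n)}$ and $\gamma_{(-n)}$, $n\ge1$, applied to $e^{q\gamma}$. Therefore
$$\widetilde V=\bigoplus_q\mathcal W^{(q)}\otimes\Lambda^{(q)}$$
is a VOA whose $q$-th summand has lowest weight $2q^2+|q|-4q$.

The space $\widetilde V_1$ is spanned by $\gamma$ and by vectors with $q=1$. Since $\gamma_{(0)}=0$, the operator $y_{(0)}$ is locally nilpotent for every $y\in\widetilde V_1$.

The lowest vector with $q=1$ has weight $-1$. Its leading product with the lowest vector with $q=-1$ is a nonzero multiple of $\mathbf 1$. So it survives in any simple quotient $V$ of $\widetilde V$. Every conformal vector $\omega+\partial y\in V_2$ then has $-1$ among its weights, and the conclusion of Theorem B fails for $V$.
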